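# Non-abelian disconnected gauge groups of 8d supersymmetric and non-supersymmetric heterotic strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the disconnected part of the gauge group at every point of the moduli space, for the supersymmetric heterotic string and the non-supersymmetric $E_8$ string in nine and eight dimensions. In the 8d supersymmetric theory exactly twelve component groups occur, the largest being the icosahedral group. In the $E_8$ string on $T^2$ the component group is $1$, $\mathbb Z_2$, $\mathbb Z_2^2$ or $\mathfrak S_3$, and we also give the gauge algebra and the massless fermions at every point. For both theories we list all maximal enhancements with a nontrivial component group. The absence of global symmetries then requires codimension two branes that cannot be composed of the known $\mathbb Z_2$ branes.

## 1 Introduction

The gauge group of a string vacuum carries more information than its Lie algebra. In ten dimensions, the gauge group of the $E_8\times E_8$ string has a second connected component, which exchanges the two factors. This exchange is the holonomy around a non-supersymmetric 7-brane [1], whose existence is required by the cobordism conjecture [2]. Gauging it together with $(-1)^F$ produces the non-supersymmetric $E_8$ string [3].

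On a torus, the group of components depends on the moduli. Hamada and Ishige [4] found an outer $\mathbb Z_2$ at eight of the maximally enhanced 9d points of [5]. From it they predicted branes and obtained gauge groups of the $E_8$ string on $S^1$. With Koga [6] they found a $\mathbb Z_2$ at 22 maximally enhanced points in 8d, and proposed this as a classification of the 8d branes. Fraiman and Parra De Freitas [7] obtained a longer list of maximal enhancements of the $E_8$ string on $T^2$ by an exploration algorithm. They computed $\pi_1$ of the gauge groups and left $\pi_0$ open. The rank-preserving non-supersymmetric branch was recently treated in [8].

In this paper, we compute $\pi_0$ on the whole moduli space. We write $K$ for this group in the supersymmetric theory and $\widehat K$ in the $E_8$ string, with the precise definitions given in Sec. 2. In 8d we obtain the following results.

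1. The groups $K$ that occur are exactly
$$1,\ \mathbb Z_2,\ \mathbb Z_3,\ \mathbb Z_4,\ \mathbb Z_2^2,\ \mathfrak S_3,\ \mathrm{Dih}_4,\ \mathrm{Dih}_5,\ \mathrm{Dih}_6,\ \mathfrak A_4,\ \mathfrak S_4,\ \mathfrak A_5. \tag{1.1}$$
Here $\mathfrak S_n$ is symmetric, $\mathfrak A_n$ is alternating, and $\mathrm{Dih}_n$ is dihedral of order $2n$.
2. The groups $\widehat K$ that occur are exactly $1,\ \mathbb Z_2,\ \mathbb Z_2^2,\ \mathfrak S_3$.
3. The $E_8$ string has exactly 85 maximal gauge algebras, counted with their levels. Nine have $\widehat K=\mathbb Z_2$ and the others have $\widehat K=1$.
4. Exactly 29 maximal gauge algebras of the supersymmetric theory occur with $K\neq1$. Seven of them are absent from [6], and for three of the other 22 the group is larger than $\mathbb Z_2$.

The main tool is the correspondence between Narain lattices and elliptic K3 surfaces behind heterotic/F-theory duality [9]. We use only the Torelli theorem, so no duality is assumed. Several ingredients have appeared before. Cyclic symmetries of order $n\le6$ underlie the 7d theories of [10]. Garbagnati [11] studied cyclic and dihedral actions on the base of an elliptic K3 surface, and showed that $\mathbb Z_5$ and $\mathbb Z_6$ extend to dihedral groups. The icosahedral surface was studied by Shioda [12], and quadratic base change of rational elliptic surfaces is a standard construction [13]. Related classifications for general K3 surfaces and for $T^4$ are given in [14, 15]. We do not claim the maximal algebras in item 3 as new, in view of [7]. What we add there is a proof of completeness and the component groups.

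Sec. 2 defines $K$ and $\widehat K$ and relates them, and Sec. 3 expresses $K$ as the symmetry group of two polynomials. Sec. 4 recalls the connection with branes. Secs. 5 and 6 give the classification in 9d and 8d, and Sec. 7 discusses what remains open. The facts we need about rational elliptic surfaces are collected in App. A.

## 2 Charge Lattices and Component Groups

In this section, we formulate the problem in terms of lattices, for any number $d$ of compact dimensions.

### 2.1 Supersymmetric Theories

Let $\Gamma=\Gamma_{16+d,d}$ be the even self-dual lattice, with $p^2=p_L^2-p_R^2$. A point of the moduli space is a negative definite $d$-plane $\Pi\subset\Gamma\otimes\mathbb R$, and $p_R$ is the projection of $p$ to $\Pi$. The roots of the gauge algebra are
$$\Phi=\{\alpha\in\Gamma\cap\Pi^\perp \mid \alpha^2=2\}.$$
The isometries of $\Gamma$ that fix $\Pi$ pointwise form a finite group $H$. It contains the Weyl group $W$ of $\Phi$, and
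$$H=W\rtimes K, \tag{2.1}$$
where $K$ is the subgroup preserving a chosen set of simple roots. The outer automorphisms of [4, 6] are elements of $K$.

Let $G$ be the group of symmetries of the Narain CFT that fix the right-moving currents. These commute with the supercharges, so discrete R-symmetries are not counted, as in [4]. Then $K=\pi_0(G)$. Indeed, after multiplication by an element of the identity component, a symmetry preserves the Cartan subalgebra and the simple roots, so it acts on $\Gamma$ through $K$. If this action is trivial, the symmetry lies in the connected torus $\mathrm{Hom}(\Gamma,\mathrm U(1))$. Conversely, every element of $K$ lifts to the CFT.

### 2.2 Asymmetric Orbifolding and the $E_8$ String

Let $\sigma$ exchange the two $E_8$ lattices in $\Gamma=\Gamma_{d,d}\oplus E_8\oplus E_8$. Its invariant lattice and the orthogonal complement are
$$\Lambda\cong\Gamma_{d,d}\oplus E_8(2),\qquad \Lambda_\perp\cong E_8(2),$$
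where $E_8(2)$ is $E_8$ with all norms doubled. The $E_8$ string on $T^d$ is the orbifold by $\sigma(-1)^F$ at a point with $\Pi\subset\Lambda\otimes\mathbb R$. Its massless vectors and fermions are as follows [4, 7].

- The gauge bosons, apart from graviphotons, come from the $\sigma$-even currents. The exchange acts as $+1$ on $|p\rangle$ for $p\in\Lambda$.
- The $\bar S_8$ fermions come from the $\sigma$-odd currents.
- The $\bar C_8$ fermions are eight neutral states, together with one state for each $v\in\Lambda^*\cap\Pi^\perp$ with $v^2=1$.

Since $\Lambda_\perp$ has no roots, a generic $\sigma$-invariant vector in $\Pi^\perp$ is orthogonal to no root. We use such a vector to choose the simple roots, so that $\sigma\in K$.

For a root $\alpha$, the norm of $\alpha-\sigma\alpha\in\Lambda_\perp$ is divisible by 4, and $\sigma\alpha\neq-\alpha$. Hence either $\sigma\alpha=\alpha$ or $\alpha\cdot\sigma\alpha=0$. The gauge algebra $\hat{\mathfrak g}$ of the orbifold is therefore the folding of $\Phi$ by $\sigma$. Its long roots are the fixed roots, and its short roots are the other vectors $(\alpha+\sigma\alpha)/2$.

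A vector $v\in\Lambda^*$ of norm 1 is glued in $\Gamma$ to a class of odd norm in $\Lambda_\perp^*/\Lambda_\perp\cong E_8/2E_8$. Such a class contains exactly two vectors $\pm w$ of norm 1. If $v\perp\Pi$, then $v$ is thus the projection of exactly two roots, $v\pm w$. Consequently the $\bar S_8$ and $\bar C_8$ fermions have the same weights: each short root once, and eight zero weights.

### 2.3 Component Group of the Orbifold

The group $O(E_8)$ maps onto the orthogonal group of $E_8/2E_8$, with kernel $\pm1$. Every isometry of $\Lambda$ therefore extends to $\Gamma$ in exactly two ways, which differ by $\sigma$ and commute with it.

The lift of such an extension to the CFT can also be chosen to commute with the exchange. The reason is that two lifts of $\sigma$ that act trivially on all $|p\rangle$ with $p\in\Lambda$ differ by a character of $\Gamma/\Lambda\cong(1-\sigma)\Gamma$, and so are conjugate under $\mathrm{Hom}(\Gamma,\mathrm U(1))$. Thus all of $O(\Lambda)$ acts by T-dualities.

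Following [7], we define the component group as $\widehat K=\widehat H/\widehat W$. Here $\widehat H\subset O(\Lambda)$ fixes $\Pi$ pointwise, and $\widehat W$ is the Weyl group of $\hat{\mathfrak g}$. This does not count symmetries that act trivially on the charge lattice, such as $(-1)^F$ and the quantum symmetry of the orbifold.

> **Proposition 1.** $\widehat K\cong C_K(\sigma)/\langle\sigma\rangle$, where $C_K(\sigma)$ is the centralizer of $\sigma$ in $K$.

*Proof.* By the extension property, $\widehat H=C_H(\sigma)/\langle\sigma\rangle$. Since $\sigma\in K$, the decomposition (2.1) gives $C_H(\sigma)=C_W(\sigma)\rtimes C_K(\sigma)$. By Steinberg's theorem [16], $C_W(\sigma)$ is generated by the longest elements attached to the $\sigma$-orbits of simple roots. These act on $\Lambda$ as the simple reflections of $\hat{\mathfrak g}$, so $C_W(\sigma)\cong\widehat W$. $\square$

## 3 Component Groups from Elliptic Surfaces

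In this section we take $d=2$. Standard facts on K3 surfaces and elliptic surfaces are taken from [17, 18].

### 3.1 Weierstrass Models

Consider
$$y^2=x^3+f(s,t)\,x+g(s,t),\qquad \Delta=4f^3+27g^2,$$
with $f,g$ homogeneous of degrees $4k,6k$. We call $(f,g)$ *admissible* if $\Delta\not\equiv0$ and no point has both $\operatorname{ord}f\ge4$ and $\operatorname{ord}g\ge6$. Admissible pairs describe the rational elliptic surfaces for $k=1$, and the elliptic K3 surfaces with section for $k=2$. The singular fibers are listed in Table 1.

| Fiber | $\mathrm I_n$ | II | III | IV | $\mathrm I_n^*$ | $\mathrm{IV}^*$ | $\mathrm{III}^*$ | $\mathrm{II}^*$ |
|---|---|---|---|---|---|---|---|---|
| $\operatorname{ord}f$ | 0 | $\ge1$ | 1 | $\ge2$ | $\ge2$ | $\ge3$ | 3 | $\ge4$ |
| $\operatorname{ord}g$ | 0 | 1 | $\ge2$ | 2 | $\ge3$ | 4 | $\ge5$ | 5 |
| $\operatorname{ord}\Delta$ | $n$ | 2 | 3 | 4 | $n+6$ | 8 | 9 | 10 |
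| Roots | $A_{n-1}$ | none | $A_1$ | $A_2$ | $D_{n+4}$ | $E_6$ | $E_7$ | $E_8$ |

**Table 1.** Kodaira fibers. For $\mathrm I_n^*$ with $n\ge1$, the orders of $f,g$ are exactly $2,3$.

A fiber is *starred* precisely when $\operatorname{ord}f\ge2$ and $\operatorname{ord}g\ge3$. We give each fiber a *weight* $\epsilon$, equal to 0 for a smooth fiber $\mathrm I_0$, to 1 for $\mathrm I_n$ with $n\ge1$, and to 2 otherwise. The root system of a fiber has rank $\operatorname{ord}\Delta-\epsilon$. The total rank is therefore
$$r=12k-\sum\epsilon\ \le\ 10k-2, \tag{3.1}$$
where the bound comes from $h^{1,1}=10k$. A surface that saturates the bound is called *extremal*.

### 3.2 From Lattices to Polynomials

Take an orthonormal basis $e_1,e_2$ of $\Pi$, and regard $\omega=e_1+ie_2$ as a period for the K3 lattice $U\oplus\Gamma(-1)$, where $U=\Gamma_{1,1}$. By surjectivity of the period map, it belongs to a marked K3 surface $X$ with $U\subset\mathrm{NS}(X)$.

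After changing the marking by a sign and by reflections in $(-2)$-classes of $\mathrm{NS}(X)$, the lattice $U$ is spanned by the fiber $F$ and the zero section $O$ of an elliptic fibration. The fiber components $\Theta_i$ that miss $O$ are then simple roots of $\Phi$. In this way every $\Pi$ gives an admissible pair of degrees $(8,12)$, and every such pair arises.

> **Proposition 2.** $K\cong\{A\in\mathrm{SL}(2,\mathbb C)\mid f\circ A=f,\ g\circ A=g\}/\{\pm1\}$.

*Proof.* Extend an element of $K$ by the identity on $U$. The result is a Hodge isometry that fixes $\omega,F,O$ and permutes the $\Theta_i$. Let $\rho$ be the rational combination of the $\Theta_i$ with $\rho\cdot\Theta_i=1$ for all $i$. For large $b$, the class $bO+\rho$ is positive on every fiber component, so $aF+bO+\rho$ is ample for $a\gg b$. Our isometry fixes this class. By the Torelli theorem it is induced by a unique automorphism of $X$. Conversely, an automorphism fixing $\omega,F,O$ permutes the $\Theta_i$. Hence $K$ is the group of these automorphisms.

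An automorphism that preserves the fibration and the zero section acts on the Weierstrass model as
$$(s,t,x,y)\mapsto\big(A(s,t),\lambda^2x,\lambda^3y\big),\qquad f\circ A=\lambda^4f,\quad g\circ A=\lambda^6g .$$
Using $(s,t,x,y)\sim(\mu s,\mu t,\mu^4x,\mu^6y)$, we may take $\det A=1$, which fixes $A$ up to sign. The holomorphic two-form $(s\,dt-t\,ds)\wedge dx/y$ is multiplied by $\lambda^{-1}$. It is therefore fixed if and only if $\lambda=1$. $\square$

Every involution in $K$ is conjugate in $O(\Gamma)$ to $\sigma$. Indeed, the anti-invariant lattice of an involution fixing $\omega$ is $E_8(2)$ [19]. A primitive embedding in an even self-dual lattice is unique if the complement is indefinite and its rank exceeds the number of generators of the discriminant group by at least two [20, Thm. 1.14.4]. This holds here, since $12\ge8+2$. Thus every involution in $K$ defines a vacuum of the $E_8$ string.

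### 3.3 Fixed Fibers and Folding of Dynkin Diagrams

An element of order $n$ in $K$ is conjugate in $\mathrm{PSL}(2,\mathbb C)$ to $r_n=\mathrm{diag}(e^{\pi i/n},e^{-\pi i/n})$. With $\zeta=e^{2\pi i/n}$, it acts as
$$s^{l+m}t^{l-m}\mapsto\zeta^m s^{l+m}t^{l-m},\qquad l=4,6,\quad |m|\le l. \tag{3.2}$$
For $n\ge7$ the only invariants are $s^4t^4$ and $s^6t^6$, which are not admissible. Hence $n\le6$. At a fixed point of the base, $\operatorname{ord}f\equiv4$ and $\operatorname{ord}g\equiv6$ modulo $n$. Comparison with Table 1 gives the second column of Table 2.

| $n$ | Possible fixed fibers | Nontrivial actions on the diagram |
|---|---|---|
| 2 | $\mathrm I_{2m}\ (m\ge0)$, IV, $\mathrm I_0^*$, $\mathrm{IV}^*$ | $A_{2m-1}\to C_m$, $D_4\to B_3$, $E_6\to F_4$ |
| 3 | $\mathrm I_0$, III, $\mathrm I_0^*$ | triality of $D_4$ |
| 4 | $\mathrm I_0$, IV | reflection of $A_2$ |
| 5 | II | none |
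| 6 | $\mathrm I_0$ | none |

**Table 2.** Fibers fixed by an element of order $n$.

For the last column, note that in the chart $s=1$ the action is $(t,x,y)\mapsto(\zeta^{-1}t,\zeta^{-2}x,\zeta^{-3}y)$. For $\mathrm I_{2m}$ it exchanges the two branches at the node, and so reverses the chain of components. For IV, $\mathrm I_0^*$ and $\mathrm{IV}^*$, Tate's algorithm labels the non-identity components of multiplicity one by the values of $y/t$, $x/t$ and $y/t^2$. These are multiplied by $\zeta^{-2}$, $\zeta^{-1}$ and $\zeta^{-1}$, respectively, which gives the stated actions.

Table 2 is the 8d counterpart of the 9d restriction on foldings in [4]. In particular, no element of $K$ acts as a diagram automorphism of $D_n$ with $n\ge5$ or of $A_{2n}$ with $n\ge2$. The full $\mathfrak S_3$ of $D_4$ is never realized either, because the stabilizer of a point of the base is cyclic.

## 4 Disconnected Gauge Groups and Branes

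A gauge theory with component group $K$ has topological Wilson lines labeled by representations of $K$. They generate a $(D-2)$-form symmetry, which is non-invertible when $K$ is non-abelian. If global symmetries are absent, it must be broken by codimension two branes, which are labeled by conjugacy classes of $K$ [21]. The bordism charge of such a brane is its image in the abelianization $K^{\rm ab}$.

For $K=\mathbb Z_2$ this is the argument of [4]. As there, we keep the moduli fixed around the brane. The existence of the branes rests on the no global symmetry conjecture. The classification of $K$ and $\widehat K$ does not.

## 5 Nine Dimensions $(d=1)$

Here the answer follows from Vinberg's theorem [22]. The isometries of $\Gamma_{17,1}$ that preserve the forward cone form the semidirect product of the reflection group with the $\mathbb Z_2$ symmetry of its 19-node Coxeter diagram.

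Place $\Pi$ in the closed fundamental polyhedron. Its stabilizer is generated by the reflections in the walls containing it, together with the diagram symmetry if that fixes $\Pi$. Hence $K=\mathbb Z_2$ on the fixed locus of the diagram symmetry, and $K=1$ elsewhere. Proposition 1 gives $\widehat K=1$ everywhere. Groups larger than the $\mathbb Z_2$ of [4] therefore first appear in 8d.

## 6 Eight Dimensions $(d=2)$

The results of this section are collected in Tables 3, 4 and 5, and are derived in the subsections that follow.

| $K$ | Invariants of degree $(8,12)$ | Dimension of locus | Nontrivial classes | $K^{\rm ab}$ |
|---|---|---|---|---|
| $1$ | $(9,13)$ | 18 | 0 | $1$ |
| $\mathbb Z_2$ | $(5,7)$ | 10 | 1 | $\mathbb Z_2$ |
| $\mathbb Z_3$ | $(3,5)$ | 6 | 2 | $\mathbb Z_3$ |
| $\mathbb Z_4$ | $(3,3)$ | 4 | 3 | $\mathbb Z_4$ |
| $\mathbb Z_2^2$ | $(3,4)$ | 6 | 3 | $\mathbb Z_2^2$ |
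| $\mathfrak S_3$ | $(2,3)$ | 4 | 2 | $\mathbb Z_2$ |
| $\mathrm{Dih}_4$ | $(2,2)$ | 3 | 4 | $\mathbb Z_2^2$ |
| $\mathrm{Dih}_5$ | $(1,2)$ | 2 | 3 | $\mathbb Z_2$ |
| $\mathrm{Dih}_6$ | $(1,2)$ | 2 | 5 | $\mathbb Z_2^2$ |
| $\mathfrak A_4$ | $(1,2)$ | 2 | 3 | $\mathbb Z_3$ |
| $\mathfrak S_4$ | $(1,1)$ | 1 | 4 | $\mathbb Z_2$ |
| $\mathfrak A_5$ | $(0,1)$ | 0 | 4 | $1$ |

**Table 3.** All component groups of the supersymmetric theory. The third column is the complex dimension of the locus where the group appears. The last two columns give the labels and the charges of the branes.

| $K$ | Gauge algebra |
|---|---|
| $\mathfrak A_4$ | $6A_3$ |
| $\mathfrak S_3$ | $3E_6$; $(3A_5+3A_1)^\dagger$ |
| $\mathbb Z_2^2$ | $2A_7+4A_1$ |
| $\mathbb Z_3$ | $(3A_6)^\dagger$; $(3D_6)^\dagger$ |
| $\mathbb Z_2$ | $2E_8+A_2$; $2E_8+2A_1$; $2E_7+D_4$; $2E_7+A_3+A_1$; $2E_6+A_5+A_1$; $(2D_8+2A_1)^\dagger$; $2D_6+2A_3$; $2D_5+A_7+A_1$; $A_{17}+A_1$; $(2A_8+2A_1)^\dagger$; $A_{15}+A_3$; $A_{15}+3A_1$; $(2A_7+A_3+A_1)^\dagger$; $A_{11}+A_5+2A_1$; $A_{11}+A_3+2A_2$; $A_{11}+2A_2+3A_1$; $3A_5+A_3$; $(2A_5+A_3+2A_2+A_1)^\dagger$; $2A_9$; $A_9+2A_4+A_1$; $4A_4+2A_1$; $A_7+3A_3+2A_1$; $2A_5+4A_2$ |

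**Table 4.** Maximal enhancements of the supersymmetric theory with $K\ne1$. A dagger marks an algebra absent from [6]. If an algebra occurs at several points, the entry refers to those constructed in Sec. 6.4. All other maximally enhanced points have $K=1$.

| Level 1 | Level 2 | Marked surface $S$ | Auxiliary surface $S'$ |
|---|---|---|---|
| $2F_4$ | $A_2$ | $(\mathrm{IV},\mathrm{IV};\ \mathrm{IV})$ | $\mathrm{II}^*\,\mathrm{II}$ |
| $2B_3$ | $D_4$ | $(\mathrm{III},\mathrm{III};\ \mathrm I_0^*)$ | $\mathrm{III}^*\,\mathrm{III}$ |
| $2A_2$ | $E_6$ | $(\mathrm{II},\mathrm{II};\ \mathrm{IV}^*)$ | $\mathrm{IV}^*\,\mathrm{IV}$ |
| $2F_4$ | $2A_1$ | $(\mathrm{IV},\mathrm{IV};\ \mathrm I_2,\mathrm I_2)$ | $\mathrm{II}^*\,\mathrm I_1\mathrm I_1$ |
| $2B_3$ | $A_3+A_1$ | $(\mathrm{III},\mathrm{III};\ \mathrm I_4,\mathrm I_2)$ | $\mathrm{III}^*\,\mathrm I_2\mathrm I_1$ |
| $2A_2$ | $A_5+A_1$ | $(\mathrm{II},\mathrm{II};\ \mathrm I_6,\mathrm I_2)$ | $\mathrm{IV}^*\,\mathrm I_3\mathrm I_1$ |
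| $2C_4$ | $2A_1$ | $(\mathrm I_4,\mathrm I_4;\ \mathrm I_2,\mathrm I_2)$ | $\mathrm I_4^*\,\mathrm I_1\mathrm I_1$ |
| $2C_2$ | $2A_3$ | $(\mathrm I_2,\mathrm I_2;\ \mathrm I_4,\mathrm I_4)$ | $\mathrm I_2^*\,\mathrm I_2\mathrm I_2$ |
| $2C_1$ | $A_7+A_1$ | $(\mathrm I_1,\mathrm I_1;\ \mathrm I_8,\mathrm I_2)$ | $\mathrm I_1^*\,\mathrm I_4\mathrm I_1$ |

**Table 5.** Maximal enhancements of the $E_8$ string with $\widehat K\neq1$. In every case $\widehat K=\mathbb Z_2$, and it exchanges the two level 1 factors. The surfaces are defined in Secs. 6.2 and 6.3.

### 6.1 Supersymmetric Theory at All Points

> **Theorem 1.** The groups $K$ are exactly those in (1.1). Each one appears on an irreducible locus, whose dimension is given in Table 3. At a generic point of this locus the gauge algebra is abelian.

*Proof.* By Proposition 2, $K$ is a finite subgroup of $\mathrm{PSL}(2,\mathbb C)$. It is therefore cyclic, dihedral, $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$, and its isomorphism type determines it up to conjugation. By Sec. 3.3 its elements have order at most 6.

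The invariants of $\mathbb Z_n$ are spanned by the monomials (3.2) with $n\mid m$. The dihedral group is obtained by adding
$$w:(s,t)\mapsto(it,is),$$
which acts in degrees 8 and 12 as $s\leftrightarrow t$. For $n=5,6$, an invariant pair has the form
$$f=a\,s^4t^4,\qquad g=(st)^{6-n}\big(b\,s^{2n}+c\,s^nt^n+b'\,t^{2n}\big).$$
Admissibility requires $bb'\ne0$, so we can rescale $s,t$ to make $b=b'$. The pair is then invariant under $w$. Thus $K$ is never $\mathbb Z_5$ or $\mathbb Z_6$, in agreement with [11], and only the groups (1.1) remain.

For the polyhedral groups we use Klein's forms [23]:
$$\begin{aligned}
T&=st(s^4-t^4), & \Psi&=s^8+14s^4t^4+t^8,\\
\chi&=s^{12}-33s^8t^4-33s^4t^8+t^{12}, & J&=st(s^{10}+11s^5t^5-t^{10}).
\end{aligned}$$
They obey $\Psi^3-\chi^2=108T^4$. The invariant pairs are
$$\mathfrak A_4:\ (a\Psi,\ bT^2+c\chi),\qquad \mathfrak S_4:\ (a\Psi,\ bT^2),\qquad \mathfrak A_5:\ (0,\ bJ).$$
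This completes the second column of Table 3.

Each group in (1.1) is contained in $\mathrm{Dih}_6$, $\mathfrak A_5$ or $\mathfrak S_4$. The pairs $(0,s^{12}+t^{12})$ and $(0,J)$ have twelve fibers of type II. Since $\Psi$ and $T$ are coprime, the pair $(\Psi,bT^2)$ has 24 fibers $\mathrm I_1$ for generic $b$. So each group fixes an admissible pair without roots, and this is an open condition.

The locus of a group is the image of an open subset of its vector space of invariant pairs, and hence is irreducible. Pairs are identified under $\mathrm{PSL}(2,\mathbb C)$ and the scaling $(f,g)\to(\lambda^4f,\lambda^6g)$. The stabilizers are finite, as automorphism groups of polarized K3 surfaces are finite. The dimension of the locus is therefore the number of invariants, minus one, minus the dimension of the normalizer. The normalizer has dimension 3 for the trivial group, 1 for a nontrivial cyclic group, and 0 otherwise. This gives the third column.

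In Table 3 the dimension decreases strictly under every proper inclusion of groups. A generic point of each locus thus has exactly the stated group. $\square$

For example, there is a unique vacuum with gauge algebra $\mathfrak u(1)^{20}$ whose gauge group has 60 components. It corresponds to $y^2=x^3+J(s,t)$.

### 6.2 The $E_8$ String at All Points

By a *marked surface* we mean a rational elliptic surface $S$ with two chosen unstarred fibers, which may be smooth. We write the marked fibers first and the other singular fibers after a semicolon.

> **Theorem 2.** The vacua of the $E_8$ string on $T^2$ are described by marked surfaces, and every marked surface occurs. The gauge algebra and the massless fermions are given by Table 6, with $8-r(S)$ additional singlet fermions in each of $\bar S_8$ and $\bar C_8$. The groups $\widehat K$ are exactly $1,\mathbb Z_2,\mathbb Z_2^2,\mathfrak S_3$.

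| Fiber of $S$ | Fibers of $X$ | Factor of $\hat{\mathfrak g}$ | Level | Fermions in each of $\bar S_8,\bar C_8$ |
|---|---|---|---|---|
| marked $\mathrm I_n$, $n\ge1$ | $\mathrm I_{2n}$ | $C_n$ | 1 | $\mathbf{2n^2-n-1}$ |
| marked II | IV | $A_2$ | 1 | none |
| marked III | $\mathrm I_0^*$ | $B_3$ | 1 | $\mathbf 7$ |
| marked IV | $\mathrm{IV}^*$ | $F_4$ | 1 | $\mathbf{26}$ |
| unmarked, with roots $R$ | two copies | $R$ | 2 | adjoint |

**Table 6.** From fibers to gauge factors and matter.

*Proof.* By Secs. 2.2 and 3.2, a vacuum is an admissible pair together with an involution in $K$, which we may take to be $\sigma=r_2$. Then $f=f_4(u,v)$ and $g=g_6(u,v)$ with $(u,v)=(s^2,t^2)$, where subscripts denote degrees. The pair $(f,g)$ is admissible if and only if $(f_4,g_6)$ is admissible and has unstarred fibers at $u=0$ and $v=0$. This is the marked surface $S$.

The vanishing orders double at the marks, and every other fiber of $S$ gives two fibers of $X$ exchanged by $\sigma$. Table 2 then gives the folded algebra. By Sec. 2.2 the nonzero fermion weights are the short roots, which fixes the representations. In each row, the number of zero weights equals the rank of the root system of the fiber of $S$. Of the eight zero weights, $8-r(S)$ are therefore singlets.

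The centralizer of an involution in a group from (1.1) is $\mathbb Z_2$, $\mathbb Z_4$, $\mathbb Z_2^2$, $\mathrm{Dih}_4$ or $\mathrm{Dih}_6$. All five occur by Theorem 1. Proposition 1 gives $\widehat K=1$, $\mathbb Z_2$, $\mathbb Z_2$, $\mathbb Z_2^2$ and $\mathfrak S_3$, respectively. $\square$

### 6.3 Maximal Enhancements of the $E_8$ String

Let $\epsilon_m$ and $\epsilon_u$ be the total weights of the marked and the unmarked fibers. A marked fiber contributes $\operatorname{ord}\Delta$ to the rank of $\hat{\mathfrak g}$. Hence the semisimple ranks are
$$\operatorname{rank}\hat{\mathfrak g}=12-\epsilon_u,\qquad \operatorname{rank}\Phi=24-2\epsilon_u-\epsilon_m . \tag{6.1}$$
The first is at most 10, so $\epsilon_u\ge2$. Also $\epsilon_u+\epsilon_m\ge4$ by (3.1).

> **Theorem 3.** There are exactly 85 maximal gauge algebras, counted with levels. The nine in Table 5 have $\widehat K=\mathbb Z_2$, and all others have $\widehat K=1$.

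*Proof.* Maximal enhancement means $\epsilon_u=2$. The marked surfaces with this property are listed in Table 7 of App. A. There are 28, 37 and 20 types with $\epsilon_m=2,3,4$, and Table 6 assigns them distinct algebras.

An element of $C_K(\sigma)$ either fixes both marks or exchanges them. We treat these cases in turn.

*Elements fixing both marks.* If there is one outside $\langle\sigma\rangle$, then $K$ contains $r_4$ or $r_6$. This element permutes the unmarked fibers of $S$ freely, in orbits of length 2 or 3. Since $\epsilon_u=2$, it must be $r_4$, and the unmarked singular fibers are $\mathrm I_a,\mathrm I_a$. By Table 2 each mark is smooth or of type II. Table 7 leaves only $(\mathrm{II},\mathrm{II};\mathrm I_4,\mathrm I_4)$.

For two marks of type II, invariance under $r_4$ gives, after rescaling,
$$f_4=b\,u^2v^2,\qquad g_6=uv\,(u^4+c\,u^2v^2+v^4),$$
$$\Delta=27u^2v^2\prod_\pm\big(u^4+c_\pm u^2v^2+v^4\big),\qquad c_\pm=c\pm\sqrt{-4b^3/27}.$$
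Two fourfold zeros require $c_+=c_-$. Then $f_4=0$, and there is no fiber $\mathrm I_4$. So no such element exists, and $\widehat K$ has order at most 2.

*Elements exchanging the marks.* After rescaling $s,t$, such an element is $w$. Then $f_4$ and $g_6$ are symmetric in $u,v$, so
$$f_4=f_2(P,Q),\qquad g_6=g_3(P,Q),\qquad P=u^2+v^2,\quad Q=uv.$$
The map $(u:v)\mapsto(P:Q)$ is a double cover branched at $P=\pm2Q$, and it sends both marks to $Q=0$. The pair $(Q^2f_2,Q^3g_3)$ defines a rational elliptic surface $S'$. Its fiber at $Q=0$ is starred. Its fibers at the branch points are unstarred, because $S$ is admissible.

Let $\epsilon_b$ be the total weight of $S'$ at the branch points, and $\epsilon_o$ its weight at the other points with $Q\ne0$. Then
$$\epsilon_b+2\epsilon_o=\epsilon_u=2,\qquad 2+\epsilon_b+\epsilon_o\ge4,$$
where the inequality is (3.1) for $S'$. Hence $\epsilon_o=0$, and $S'$ is extremal with exactly one starred fiber. There are nine such surfaces, shown in the last column of Table 5.

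Conversely, start from one of the nine. Remove the factors $Q^2,Q^3$ at the starred fiber, and take the double cover branched at the other singular fibers. If there is only one of these, use a smooth fiber as the second branch point. This produces the marked surfaces of Table 5, with the symmetry $w$. By App. A each of them is the only marked surface of its type. $\square$

By (6.1), the supersymmetric parent of a maximal point has rank $20-\epsilon_m$. Only 28 of the 85 types therefore descend from maximally enhanced supersymmetric points. This explains why orbifolding those points, as in [4, 6], cannot reach all of Table 7 of [7]. We have compared entries 1–12 and 44–55 of that table with our list, and all of them appear in it.

### 6.4 Maximal Enhancements of the Supersymmetric Theory

> **Theorem 4.** The points with $\operatorname{rank}\Phi=18$ and $K\neq1$ are those in Table 4.

*Proof.* We go through the possible orders of an element of $K$.

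*Order 2.* Equation (6.1) gives $2\epsilon_u+\epsilon_m=6$, and the two inequalities after it force $\epsilon_u=\epsilon_m=2$. These are the 28 types in the first three rows of Table 7. The second column of Table 6 turns them into the 27 algebras of Table 4 other than $3A_6$ and $3D_6$. The algebra $2A_7+4A_1$ is obtained twice.

*Orders 4, 5 and 6.* An element of order 4 or 6 has a power of order 2, which defines a maximal point of the $E_8$ string. The element would fix both marks, and this was excluded in Sec. 6.3. For order 5 the fixed fibers carry no roots, so the rank would be divisible by 5. Thus a nontrivial $K$ is one of $\mathbb Z_2,\mathbb Z_3,\mathbb Z_2^2,\mathfrak S_3,\mathfrak A_4$.

*Order 3.* Here $f=st\,f_2(s^3,t^3)$ and $g=g_4(s^3,t^3)$. The total weight of $X$ is 6. The two fixed fibers have weight 0 or 2, and the other fibers come in triples. Hence both fixed fibers are smooth.

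The rational surface $(uvf_2(u,v),\,uvg_4(u,v))$ then has two fibers II, and one further singular fiber for each triple on $X$. The construction is reversible. By Table 7 the further fibers are $\mathrm{IV}^*$, $\mathrm I_2^*$, $\mathrm I_7\mathrm I_1$, $\mathrm I_6\mathrm I_2$ or $\mathrm I_4\mathrm I_4$. The corresponding algebras are
$$3E_6,\qquad 3D_6,\qquad 3A_6,\qquad 3A_5+3A_1,\qquad 6A_3 .$$
The algebras $3D_6$ and $3A_6$ did not appear for order 2, so they have $K=\mathbb Z_3$. The other three surfaces are unique by App. A, and can be written as
$$\begin{aligned}
3E_6:&\quad y^2=x^3+(s^3-t^3)^4, &&\Delta\propto(s^3-t^3)^8,\\
3A_5+3A_1:&\quad y^2=x^3+\big(3st\,x+(s^3+t^3)^2\big)^2, &&\Delta\propto(s^3+t^3)^6(s^3-t^3)^2,\\
6A_3:&\quad y^2=x^3-3\Psi x+2\chi, &&\Delta\propto T^4 .
\end{aligned}$$
The first two are invariant under $r_3$ and $w$, and the third under $\mathfrak A_4$. Since $\mathfrak S_3$ and $\mathfrak A_4$ are maximal among the five allowed groups, $K=\mathfrak S_3,\mathfrak S_3,\mathfrak A_4$. The marked surfaces giving these three algebras for order 2 are also unique, so they describe the same points.

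*Remaining points.* These have $K=\mathbb Z_2$ or $\mathbb Z_2^2$. By Proposition 1 the second case holds exactly when $\widehat K\ne1$. The entries of Table 5 with $\epsilon_m=2$ have parents $6A_3$ and $2A_7+4A_1$. So $K=\mathbb Z_2^2$ only for $2A_7+4A_1$. $\square$

### 6.5 Examples: $3A_6$ and $2D_8+2A_1$

Two of the new entries can be checked directly on the charge lattice.

For $3A_6$, take the right-moving lattice with Gram matrix $\begin{pmatrix}2&1\\1&4\end{pmatrix}$. Its first dual basis vector $e^*$ has norm $4/7$. Add the glue vectors
$$(\omega_1,\omega_2,\omega_4;0),\qquad(\omega_1,\omega_1,\omega_1;e^*),$$
where $\omega_i$ are the fundamental weights of $A_6$. Their norms are 4 and 2, and their product is 2. The resulting even lattice has determinant $7^4/49^2=1$. A cyclic permutation of the three factors fixes the second glue vector, and doubles the first modulo roots. It is therefore an element of order 3 in $K$.

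For $2D_8+2A_1$, take the right-moving lattice $\sqrt2\,\mathbb Z\oplus\sqrt2\,\mathbb Z$ and the glue classes
$$(\mathsf s,\mathsf s,0,0;0,0),\quad(\mathsf c,\mathsf v,1,1;0,0),\quad(\mathsf s,0,1,0;\tfrac1{\sqrt2},0),\quad(\mathsf s,0,0,1;0,\tfrac1{\sqrt2}).$$
Here $\mathsf v,\mathsf s,\mathsf c$ are the vector and spinor classes of $D_8$. The lattice is even, with determinant $2^8/16^2=1$. Exchanging the two $D_8$ factors fixes the first class and adds it to each of the other three, so the exchange is a symmetry.

### 6.6 New Branes

Every involution in $K$ is conjugate to $\sigma$. At the level of the lattice, all $\mathbb Z_2$ branes in 8d thus have the holonomy of the 10d 7-brane. Theorem 1 shows that holonomies of order 3, 4, 5 and 6 also occur, and that no other orders do.

For $K=\mathbb Z_3$, $\mathbb Z_4$ and $\mathfrak A_4$, the involutions generate a proper normal subgroup. The quotients are $\mathbb Z_3$, $\mathbb Z_2$ and $\mathbb Z_3$. No collection of $\mathbb Z_2$ branes carries this remaining charge, so the argument of Sec. 4 requires a further 5-brane. This already happens at the maximally enhanced points $3A_6$, $3D_6$ and $6A_3$.

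At the icosahedral point $K^{\rm ab}$ is trivial. There the branes are required by the non-invertible symmetry alone.

### 6.7 Relation with the 8d CHL String

Table 2 also shows that the component group of the 8d CHL string, defined as in Sec. 2.3, is trivial at every point.

The CHL lattice is $M=\Gamma_{2,2}\oplus D_8$, with T-duality group $O(M)$. Its roots are the vectors in $\Pi^\perp$ of norm 2, and those of norm 4 that have even product with all of $M$ [24]. The lattice $M$ is the orthogonal complement of a primitive sublattice $D\cong D_8$ of $\Gamma$. Since $D_8$ is not primitive in $E_8$, the component of $\Phi$ containing the roots of $D$ is some $D_{8+n}$. It corresponds to a fiber $\mathrm I^*_{4+n}$.

An isometry of $M$ fixing $\Pi$ pointwise extends to $\Gamma$, because every isometry of the discriminant form of $D_8$ is induced from $O(D_8)$. The image of the extension in $K$ fixes the fiber $\mathrm I^*_{4+n}$, so it is trivial by Table 2. The extension therefore lies in $W$ and preserves $D$.

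On the $n$ coordinates $e_i$ of $D_{8+n}$ orthogonal to $D$, it acts by signed permutations. These are generated by reflections in $e_i\pm e_j$ and $2e_i$, which are CHL roots. The other components of $\Phi$ lie in $M$. Hence the isometry belongs to the CHL Weyl group.

## 7 Discussions and Future Directions

We have determined the component groups of the supersymmetric heterotic string and of the $E_8$ string on their entire 9d and 8d moduli spaces. The 9d answer is at most $\mathbb Z_2$, while in 8d both theories have non-abelian component groups. Six of the twelve supersymmetric groups never occur at a maximal enhancement. Neither do the groups $\mathbb Z_2^2$ and $\mathfrak S_3$ of the $E_8$ string. A search restricted to maximal enhancements cannot find them.

We have not decided when the extension of $K$ by the identity component splits. This depends on how lattice isometries lift to the CFT. Discrete R-symmetries could be included by allowing $\lambda\neq1$ in the proof of Proposition 2. The component groups of the other non-supersymmetric branches in [7, 8] also remain to be computed.

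Finally, the branes of Sec. 6.6 are predicted but not constructed. A worldsheet description of the $\mathbb Z_3$ brane at the $3A_6$ point, analogous to that of the 7-brane in [1], would test the prediction.

## A Rational Elliptic Surfaces with Few Singular Fibers

### A.1 Configurations

Persson classified all configurations of singular fibers on rational elliptic surfaces [25]. Table 7 lists those that admit two unstarred marks with $\epsilon_u=2$. The extremal configurations are the fifteen in the first three rows, together with $\mathrm I_0^*\mathrm I_0^*$. Each of the fifteen is realized by a unique surface [26].

| $\epsilon_m$ | Singular fibers | Marked types |
|---|---|---|
| 2 | $\mathrm{II}^*\,\mathrm{II}$; $\mathrm{III}^*\,\mathrm{III}$; $\mathrm{IV}^*\,\mathrm{IV}$ (one mark is smooth) | 3 |
| 2 | $\mathrm{II}^*\,11$; $\mathrm{III}^*\,21$; $\mathrm{IV}^*\,31$; $\mathrm I_4^*\,11$; $\mathrm I_2^*\,22$; $\mathrm I_1^*\,41$ | 6 |
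| 2 | 9111; 8211; 6321; 5511; 4422; 3333 | $2+4+6+3+3+1$ |
| 3 | $\mathrm{III}^*\,\mathrm{II}\,1$; $\mathrm{IV}^*\,\mathrm{III}\,1$; $\mathrm{IV}^*\,\mathrm{II}\,2$; $\mathrm I_3^*\,\mathrm{II}\,1$; $\mathrm I_2^*\,\mathrm{III}\,1$; $\mathrm I_1^*\,\mathrm{IV}\,1$; $\mathrm I_1^*\,\mathrm{III}\,2$; $\mathrm I_1^*\,\mathrm{II}\,3$ | 8 |
| 3 | II with 811, 721, 541 or 532 | $2+3+3+3$ |
| 3 | III with 711, 621, 531 or 432 | $2+3+3+3$ |
| 3 | IV with 611, 521 or 332 | $2+3+2$ |
| 4 | $\mathrm{IV}^*\,\mathrm{II}\,\mathrm{II}$; $\mathrm I_2^*\,\mathrm{II}\,\mathrm{II}$; $\mathrm I_1^*\,\mathrm{III}\,\mathrm{II}$; $\mathrm I_0^*\,\mathrm{III}\,\mathrm{III}$; $\mathrm I_0^*\,\mathrm{IV}\,\mathrm{II}$; $\mathrm{IV}\,\mathrm{IV}\,\mathrm{IV}$ | 6 |
| 4 | II II with 71, 62 or 44; II III with 61, 52 or 43; III III with 51, 42 or 33 | 9 |
| 4 | II IV with 51 or 42; III IV with 41 or 32; IV IV with 22 | 5 |

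**Table 7.** Marked surfaces with $\epsilon_u=2$. Each digit $n$ stands for a fiber $\mathrm I_n$. The last column counts the choices of fiber types for the two marks, and sums to 85.

### A.2 Uniqueness

We need uniqueness of the marked surface in three families of cases.

*Extremal cases.* The types $(\mathrm I_4,\mathrm I_4;\mathrm I_2,\mathrm I_2)$, $(\mathrm I_2,\mathrm I_2;\mathrm I_4,\mathrm I_4)$, $(\mathrm I_1,\mathrm I_1;\mathrm I_8,\mathrm I_2)$ and $(\mathrm I_3,\mathrm I_1;\mathrm I_6,\mathrm I_2)$ leave no choice for the marks. For $(\mathrm{IV},\mathrm I_0;\mathrm{IV}^*)$ the pair is $(0,u^2v^4)$, and rescaling $u$ permutes the smooth fibers transitively.

*Three fibers of weight 2.* For $\mathrm{IV}^*\,\mathrm{II}\,\mathrm{II}$ and $\mathrm{IV}\,\mathrm{IV}\,\mathrm{IV}$, the required zeros of $f_4$ exceed its degree. Hence $f_4=0$, and $g_6$ is fixed by its three zeros. For $\mathrm I_0^*\,\mathrm{III}\,\mathrm{III}$ the same argument applies with $f_4$ and $g_6$ interchanged.

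*Two equal marks II, III or IV, with fibers $\mathrm I_a,\mathrm I_b$.* In these three cases
$$(f_4,g_6)=(uvf_2,\ uvg_4),\qquad(uvf_2,\ u^2v^2g_2),\qquad(c\,u^2v^2,\ u^2v^2g_2).$$
The function $j=4f_4^3/\Delta$ has degree $N=a+b=8,6,4$. The numbers of points over $0,1,\infty$ are at most $(4,4,2)$, $(2,4,2)$ and $(2,2,2)$, which sum to $N+2$ in each case. By the Riemann–Hurwitz formula there are at least $N+2$ such points, with equality only if $j$ is unbranched elsewhere. So the bounds are attained, and $j$ is determined up to a Möbius transformation by the connected plane graph $j^{-1}([0,1])$. Its two faces have degrees $a$ and $b$.

For marks II or III, the graph has two trivalent vertices and two identical pendant legs. If the trivalent vertices share one edge, one of them carries a loop and the other carries both legs. If they share two edges, each carries one leg, and the legs lie in the same face or in different faces. These three graphs have $(a,b)=(7,1),(6,2),(4,4)$ for II, and $(5,1),(4,2),(3,3)$ for III. For marks IV, the graph is a cycle through two bivalent vertices. In each case the fiber types determine the graph, and hence $j$.

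Two surfaces with the same nonconstant $j$ differ by a quadratic twist. A nontrivial twist would create starred fibers, so the surface is unique.
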